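\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}

\let\eps\varepsilon
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\tow{\mathsf{tow}}
\def\wow{\mathsf{wow}}
\def\dfc{\mathsf{def}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\bu{\mathbf{u}}
\def\bw{\mathbf{w}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}{Claim}

\title{A tight wowzer lower bound for the Strong Regularity Lemma and its degree relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Strong Regularity Lemma of Alon, Fischer, Krivelevich and Szegedy provides an $\eps$-regular partition of a graph together with a far more regular refinement whose densities are $\eps$-close to the original ones. Its proof bounds the number of clusters by a wowzer function of height $O(\eps^{-4})$. The best known lower bound, due to Conlon and Fox, has height $\Omega(\eps^{-1})$.

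We show that the correct height is $\Theta(\eps^{-4})$. The lower bound persists when the refinement is only required to be \emph{degular} in the sense of Garbe and Hladk\'y, that is, when only the degrees between its clusters are controlled.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Strong Regularity Lemma}\label{ssec:strong}
We view a graph, possibly with weights, as a symmetric function $G:V\times V\to[0,1]$. The \emph{density} $d(X,Y)$ of two nonempty sets $X,Y\subseteq V$, not necessarily disjoint, is the average of $G$ over $X\times Y$. The pair $(X,Y)$ is \emph{$\delta$-regular} if $|d(X',Y')-d(X,Y)|\le\delta$ whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|>\delta|X|$ and $|Y'|>\delta|Y|$.

Given a partition $\cA$ of $V$, let $\cA(x)$ be the cluster that contains $x$. A \emph{random pair of clusters} is $(\cA(x),\cA(y))$ for independent uniform vertices $x,y$. The partition is \emph{$\delta$-regular} if a random pair of its clusters is $\delta$-regular with probability at least $1-\delta$. Szemer\'edi's Regularity Lemma~\cite{Sz} says that every equipartition $\cA$ is refined by a $\delta$-regular equipartition with at most $\tow(O(\delta^{-5})+|\cA|)$ clusters. Here and below,
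\[
\tow(0)=\wow(0)=1\;,\qquad \tow(t+1)=2^{\tow(t)}\;,\qquad \wow(t+1)=\tow(\wow(t))\;,
\]
and real arguments are rounded down.

Many applications need a regularity parameter that is small in terms of the number of clusters. One partition cannot achieve this, but two nested ones can, in the following sense.

\begin{definition}[closeness]\label{def:close}
Let $\cB$ be a refinement of $\cA$, and let $\eta,\gamma>0$. A pair $(A,A')$ of clusters of $\cA$ is \emph{good} if for independent uniform $x\in A$ and $y\in A'$ we have
\[
\PP\big(|d(\cB(x),\cB(y))-d(A,A')|\ge\gamma\big)\le\eta\;.
\]
We say that $\cB$ is \emph{$(\eta,\gamma)$-close} to $\cA$ if a random pair of clusters of $\cA$ is good with probability at least $1-\eta$. If $\eta=\gamma=\eps$, we say \emph{$\eps$-close}.
\end{definition}

The Strong Regularity Lemma of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS} states that for all $\eps>0$ and $f:\mathbb{N}\to(0,1)$, every graph has equipartitions $\cA$ and $\cB$ of bounded size, with $\cB$ refining $\cA$, such that
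\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\cA$ is $\eps$-regular,
\item\label{R2} $\cB$ is $f(|\cA|)$-regular, and
\item\label{R3} $\cB$ is $\eps$-close to $\cA$.
\end{enumerate}
It was devised to prove the induced removal lemma, and it became a basic tool in property testing, see for example~\cite{AS}. As in~\cite{CF}, we take $f(k)=\eps/k$ as the benchmark. Let $S(\eps)$ be the least number such that for this $f$ every graph has such partitions with $|\cB|\le S(\eps)$. We recall the upper bound from~\cite{AFKS}.

\begin{fact}\label{fact:upper}
We have $S(\eps)\le\wow(O(\eps^{-4}))$.
\end{fact}
\begin{proof}
Let $\cA_0$ be an $\eps$-regular equipartition and let $\cA_{i+1}$ be an $(\eps/|\cA_i|)$-regular equipartition refining $\cA_i$, all given by the Regularity Lemma. Put $q(\cA)=\EE\, d(\cA(x),\cA(y))^2\in[0,1]$. If $\cB$ refines $\cA$, then
\begin{equation}\label{eq:energy}
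q(\cB)-q(\cA)=\EE\big(d(\cB(x),\cB(y))-d(\cA(x),\cA(y))\big)^2\;.
\end{equation}
By two applications of Markov's inequality, $\cB$ is $(\eta,\gamma)$-close to $\cA$ whenever~\eqref{eq:energy} is at most $\eta^2\gamma^2$. Hence $\cA_{i+1}$ is $\eps$-close to $\cA_i$ for some $i\le\eps^{-4}$. For small $\eps$, the numbers $k_i=\max\{|\cA_i|,1/\eps\}$ satisfy $k_0\le\wow(1/\eps)$ and $k_{i+1}\le\tow(\tow(k_i))$.
\end{proof}

For the Regularity Lemma itself, Gowers~\cite{Go} proved that a tower is necessary and asked for the order of its height. His argument was simplified by Moshkovitz and Shapira~\cite{MS}, and Fox and Lov\'asz~\cite{FL} found the order for a version of the lemma. We are concerned with the same question for the Strong Regularity Lemma.

That a wowzer function is necessary was shown independently by Kalyanasundaram and Shapira~\cite{KS} and by Conlon and Fox~\cite{CF}. The height obtained in~\cite{KS} is $\Omega(\sqrt{\log(1/\eps)})$. In~\cite{CF} it is $\Omega(\eps^{-1/7})$ for $f(k)=\eps/k$, and $\Omega(\eps^{-1})$ when $f(1)$ is also at most a small multiple of $\eps^6$. To our knowledge these are the best bounds so far. Conlon and Fox use~\ref{R3} only through its consequence $q(\cB)\le q(\cA)+O(\eps)$. That weaker condition is met after $O(\eps^{-1})$ iterations, so no argument of this kind can give a larger height.

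\subsection{Degrees in place of densities}\label{ssec:degular}
Garbe and Hladk\'y~\cite{GH} call a pair $(X,Y)$ \emph{$\delta$-degular} if $|d(x,Y)-d(X,Y)|\le\delta$ for all but at most $\delta|X|$ vertices $x\in X$, and likewise with $X$ and $Y$ exchanged. We call a partition \emph{$\delta$-degular} if a random pair of its clusters is $\delta$-degular with probability at least $1-\delta$. Every $\delta$-regular pair is $2\delta$-degular (see~\cite[Fact~1]{GH}), whereas a degular pair can be very far from regular. Nevertheless, the main result of~\cite{GH} is that degular partitions may need tower-many clusters.

We use degularity through a single number. Let $x,y$ be independent uniform vertices and let $x'$ be uniform in $\cB(x)$. The \emph{defect} of $\cB$ is
\[
\dfc(\cB)=\EE\,\big|d(x,\cB(y))-d(x',\cB(y))\big|\;.
\]

\begin{fact}\label{fact:defect}
If $\cB$ is $\delta$-degular, then $\dfc(\cB)\le5\delta$.
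\end{fact}
\begin{proof}
With probability at least $1-3\delta$, the pair $(\cB(x),\cB(y))$ is $\delta$-degular and neither $x$ nor $x'$ is exceptional in it. The difference is then at most $2\delta$.
\end{proof}

\subsection{Main result: The height in the Strong Regularity Lemma}
The exponent in Fact~\ref{fact:upper} turns out to be optimal.

\begin{theorem}\label{thm:main}
We have $S(\eps)=\wow(\Theta(\eps^{-4}))$ as $\eps\to0$.
\end{theorem}

The lower bound is a special case of the next statement. It drops~\ref{R1}, relaxes~\ref{R2} to degularity, and allows clusters of arbitrary sizes.

\begin{theorem}\label{thm:general}
There are $c,\gamma_0>0$ such that whenever $0<\gamma\le\eta\le10^{-6}$ and $\gamma\le\gamma_0$, there are arbitrarily large graphs with the following property. If a partition $\cB$ refines a partition $\cA$, is $(\eta,\gamma)$-close to it, and is $10\min\{\gamma,1/|\cA|\}$-degular, then
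\[
|\cB|\ge\wow\big(c\,\eta^{-2}\gamma^{-2}\big)\;.
\]
\end{theorem}

An $(\eps/|\cA|)$-regular partition is $(2\eps/|\cA|)$-degular, so Theorem~\ref{thm:main} follows by taking $\eta=\gamma=\eps$. The same lower bound holds for every $f$ with $f(k)\le\eps/k$.

\subsubsection*{About the proof}
Our graph has two layers. The first makes $\cB$ much finer than $\cA$. It is a nested construction in the style of~\cite{Go,MS} with the \emph{one-sided} weights of~\cite{GH}: the cell of one endpoint selects a bit of the other endpoint, and the weight depends on that bit. Such weights show up in the degrees, so no subpairs have to be considered. In~\cite{GH}, tournaments and exact balancing keep the different levels from interfering. We can instead let the weights decay geometrically, as in the first construction of~\cite{Go}, because the resulting loss in tower height is invisible on the wowzer scale.

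The second layer consists of $\Theta(\eps^{-4})$ random perturbations placed at widely separated depths. Planting perturbations inside a nested construction is the approach of~\cite{CF,KS}, and adding them up like a random walk comes from~\cite{FL}. A typical perturbation of ours is switched on for a $\Theta(\eps)$-fraction of the pairs of cells, and in each of them it moves a $\Theta(\eps)$-fraction of the weights by $\Theta(\eps)$. So it is just large enough to violate~\ref{R3}. Two difficulties remain.
\begin{itemize}
\item The clusters of $\cA$ could mix several cells and so dilute the perturbation. To prevent this, we reuse the same switches for $\Theta(1/\eps)$ consecutive levels, and we protect them with one stronger perturbation that detects mixing.
\item Closeness is not inherited by coarsenings. A needlessly fine $\cB$ might therefore use later perturbations to cancel an earlier one. To prevent this, we show that for \emph{every} pair of partitions, the perturbations look freshly random on vertices sampled from the clusters.
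\end{itemize}

\subsubsection*{Structure of the paper}
Section~\ref{ssec:closeness} applies Theorem~\ref{thm:general} to two other measures of closeness, and Section~\ref{ssec:conventions} compares our conventions with the customary ones. Section~\ref{sec:proof} contains the proof.

\subsection{Two averaged forms of closeness}\label{ssec:closeness}
Suppose that~\ref{R3} is replaced by $q(\cB)\le q(\cA)+\eps$. By~\eqref{eq:energy}, $\cB$ is then $(\eta,\sqrt{\eps}/\eta)$-close to $\cA$ for $\eta=10^{-6}$. So for $f(k)=\eps/k$ the height is $\Theta(\eps^{-1})$. For this $f$ the bound in~\cite{CF} is $\Omega(\eps^{-1/7})$, although there $\cB$ need not refine $\cA$.

Suppose instead that we ask for $\EE|d(\cB(x),\cB(y))-d(\cA(x),\cA(y))|\le\eps$. Then $\cB$ is $(\eta,\eps/\eta^2)$-close to $\cA$, and the height is $\Theta(\eps^{-2})$. In both cases the upper bound is given by the proof of Fact~\ref{fact:upper}.

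\subsection{Counting pairs versus weighting pairs}\label{ssec:conventions}
Usually one counts exceptional pairs of clusters, while we weight them by their sizes. For equipartitions of a large graph this changes the proportions by a factor of $1+o(1)$. The formulation in~\cite{AFKS} also imposes no condition inside the clusters of $\cA$, and prescribes a lower bound on $|\cA|$ instead. If $|\cA|\ge1/\eps$, the pairs exempted in this way have total weight $(1+o(1))/|\cA|$. Theorem~\ref{thm:general} with $\eta=3\eps$ and $\gamma=\eps$ thus covers that formulation too.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}
We build a weighted graph in Section~\ref{ssec:construction} from the pseudorandom tables of Section~\ref{ssec:tables}. Its two layers are analysed in Sections~\ref{ssec:forcing} and~\ref{ssec:ideal}. In Section~\ref{ssec:mainproof} we prove the lower bound for the weighted graph and then remove the weights.

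Fix $0<\gamma\le\eta\le10^{-5}$, where $\gamma$ is smaller than a suitable absolute constant. Set
\[
p=10^4\eta\;,\qquad \Gamma=10^9\gamma\;,\qquad L=\lfloor1/p\rfloor\;,\qquad H=\Big\lfloor\frac{10^{-6}}{p\,\Gamma^2}\Big\rfloor\;,\qquad s=LH\;,
\]
\[
P=\lceil\gamma^{-3}\rceil\;,\qquad Q=\lceil\gamma^{-7}\rceil\;,\qquad K=PQ+1\;.
\]
Then $\Gamma\le10^{-3}$, $K\le\gamma^{-11}$ and $10^{-33}\eta^{-2}\gamma^{-2}\le s\le\gamma^{-4}$. Logarithms are to base~$2$.

\subsection{Tables}\label{ssec:tables}
Let $\Sigma=\{-1,0,1\}\times\{0,1\}$. A \emph{random symbol} is a pair $(\zeta,\omega)\in\Sigma$ of independent variables with
\[
\PP(\zeta=1)=\PP(\zeta=-1)=p/2\qquad\text{and}\qquad\PP(\omega=1)=p\;.
\]
We call $\zeta$ the \emph{sign} and $\omega$ the \emph{switch}. For a matrix $\pi$ over $\Sigma$, let $\rho(\pi)$ be the probability that independent random symbols produce $\pi$.

The next lemma is a variant of the fact that a random function is a good two-source extractor~\cite{CG}. It assumes nothing about the tuples beyond their one-dimensional marginals.

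\begin{lemma}\label{lem:table}
Let $C$ be a set of size $N\ge2^{K^2}$. There is a symmetric function $T:C\times C\to\Sigma$ with the following property. For $i=1,2$, let $k_i\le K$ and let $\mu_i$ be a measure of total mass $|\mu_i|\le1$ on the $k_i$-tuples of distinct elements of $C$. Suppose that each one-dimensional marginal of $\mu_i$ gives each element mass at most $1/N$. Then for every $\pi\in\Sigma^{k_1\times k_2}$,
\[
\Big|(\mu_1\times\mu_2)\big\{(u,w):(T(u_a,w_b))_{a,b}=\pi\big\}-|\mu_1||\mu_2|\rho(\pi)\Big|\le2N^{-1/10}\;.
\]
\end{lemma}
\begin{proof}
Assign independent random symbols to the unordered pairs, and let $R=\lceil N^{1/3}\rceil$. Consider a list of $R$ tuples of length $k_1$ and a list of $R$ tuples of length $k_2$, with no element repeated anywhere. The $R^2$ matrices between the two lists are independent. By Hoeffding's inequality, the frequency of $\pi$ among them is within $N^{-1/10}$ of $\rho(\pi)$, except with probability $2\exp(-2N^{-1/5}R^2)\le2\exp(-2N^{2/15}R)$. There are at most $K^26^{K^2}N^{2KR}$ choices of $k_1$, $k_2$, $\pi$ and the lists. As $K$ is large and $K^2\le\log N$, we can fix $T$ for which none of these exceptions occurs.

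We may assume that $\mu=\min\{|\mu_1|,|\mu_2|\}>0$. Draw $R$ independent tuples from each $\mu_i/|\mu_i|$. Two given tuples share an element with probability at most $K^2/(N\mu)$, so some element is repeated with probability at most $2R^2K^2/(N\mu)$. Hence the expected frequency of $\pi$ is within $N^{-1/10}+2R^2K^2/(N\mu)$ of $\rho(\pi)$. Now multiply by $|\mu_1||\mu_2|\le\mu$ and use $2R^2K^2/N\le N^{-1/10}$.
\end{proof}

\subsection{Construction}\label{ssec:construction}
Let $C_0$ be a one-element set. For $t\ge1$, let $C_t$ be a largest family of functions $C_{t-1}\to\{0,1\}$ any two of which differ on at least a quarter of $C_{t-1}$. These codes play the role of the balanced bipartitions of~\cite{MS} and the separators of~\cite{GH}. We have $|C_1|=2$, $|C_2|=4$ and $|C_3|=16$. The greedy (Gilbert--Varshamov) bound gives $|C_4|\ge2^{16}/697>64$ and $|C_t|\ge2^{|C_{t-1}|/8}$. By induction,
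\[
|C_{t+4}|\ge64\,\tow(t)\qquad\text{and}\qquad|C_t|\le\tow(t)\;.
\]

We single out $s$ depths $D_1<\dots<D_s$ and write $N_r=|C_{D_r}|$. Let $D_1$ be the least depth with $N_1\ge2^{\gamma^{-30}}$, and let $D_{r+1}=\lfloor\frac1{20}\log N_r\rfloor$. Then $D_1\ge9$, and $D_1$ grows only like the inverse tower function of $1/\gamma$. Hence
\begin{equation}\label{eq:depth}
100^{D_1}\le10^{-8}/\gamma\qquad\text{and}\qquad100^{D_{r+1}}\le N_r^{1/3}\;.
\end{equation}
With $u=\tow(D_r-6)\ge16$ we have $D_{r+1}\ge2^u/20-1\ge u+6$. This gives $D_r-6\ge\wow(r)$ and $D_{r+1}\ge D_r+2$, and so
\begin{equation}\label{eq:growth}
N_{r+1}\ge2^{N_r}\qquad\text{and}\qquad N_s\ge\wow(s)^2\;.
\end{equation}

For any $n'\in\mathbb{N}$, the vertex set is
\[
V=\{0,1\}\times C_0\times C_1\times\dots\times C_{D_s}\times[n']\;.
\]
The first entry of a vertex $x$ is its \emph{side}, and $x_t$ is its entry in $C_t$. The first layer is
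\[
F(x,y)=\sum_{t=1}^{D_s}100^{-t}\big(x_t(y_{t-1})+y_t(x_{t-1})\big)\in[0,\tfrac18]\;.
\]

For the second layer, we call the numbers $r\in[s]$ \emph{levels} and write $x[r]=x_{D_r}$. Let $T_r$ be a table on $C_{D_r}$ given by Lemma~\ref{lem:table}, and write
\[
T_r(x[r],y[r])=\big(\zeta_r(x,y),\omega_r(x,y)\big)\;.
\]
Split $[s]$ into $H$ intervals of length $L$, and let $j(r)$ be the first level of the interval containing $r$. Put
\[
\sigma_r=\begin{cases}\zeta_r&\text{if $r=j(r)$,}\\ \omega_{j(r)}\,\zeta_r&\text{otherwise.}\end{cases}
\]
Let $M(x,y)$ be the point of $[\frac14,\frac34]$ nearest to $\frac12+\Gamma\sum_{r=1}^s\sigma_r(x,y)$.

\begin{construction}\label{constr}
The weighted graph $G=G(\eta,\gamma,n')$ on $V$ is given by
\[
G(x,y)=\begin{cases}F(x,y)&\text{if $x$ and $y$ are on side $0$,}\\ \frac78+F(x,y)&\text{if $x$ and $y$ are on side $1$,}\\ M(x,y)&\text{if $x$ and $y$ are on different sides.}\end{cases}
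\]
\end{construction}

If $x$ is on side $0$ and $x'$ is on side $1$, then
\begin{equation}\label{eq:sides}
G(x',y)-G(x,y)\ge\tfrac18\qquad\text{for every $y\in V$.}
\end{equation}

\subsection{Partitions of small defect}\label{ssec:forcing}
Let $\cB$ be a partition of $V$, let $x$ be uniform in $V$, and let $x'$ be uniform in $\cB(x)$. Write $\beta_t$ for the probability that $x$ and $x'$ differ in their side or in one of the entries $1,\dots,t$.

\begin{lemma}\label{lem:forcing}
We have $\beta_0\le8\,\dfc(\cB)$. If $1\le t\le D_s$ and $\dfc(\cB)\le10^{-6}\cdot100^{-t}$, then $\beta_t\le14\cdot100^t\,\dfc(\cB)$.
\end{lemma}
\begin{proof}
The first assertion follows from~\eqref{eq:sides}. We prove the second by induction on $t$, so we may assume that $\beta_{t-1}\le0.01$.

Fix two vertices $x,x'$ on the same side whose entries first differ at some $i\le t$, and put $a=100^{-i}$. Let $h(y)=x_i(y_{i-1})-x'_i(y_{i-1})$ if $y$ is on their side, and $h(y)=0$ otherwise. The choice of $C_i$ gives $\EE\,h(y)^2\ge\frac18$. For $y'$ on their side, the terms of $F$ before depth $i$ cancel in $G(x,y')-G(x',y')$, and so does the term $y'_i(x_{i-1})$. Therefore
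\[
\big|G(x,y')-G(x',y')-a\,h(y')\big|\le2a/99\;.
\]
Let $y$ be uniform in $V$ and let $y'$ be uniform in $\cB(y)$. They are on different sides with probability $\beta_0$, and $y_{i-1}\ne y'_{i-1}$ has probability at most $\beta_{t-1}$. So
\begin{align*}
\EE_y\big|d(x,\cB(y))-d(x',\cB(y))\big|&\ge\EE\big[h(y)\big(G(x,y')-G(x',y')\big)\big]\\
&\ge\frac a8-2a\beta_{t-1}-\frac{2a}{99}-2\beta_0\ge\frac a{13}\;.
\end{align*}
Averaging over $x$ and $x'$ yields $\dfc(\cB)\ge(\beta_t-\beta_0)100^{-t}/13$, which implies the claim.
\end{proof}

\subsection{The ideal model}\label{ssec:ideal}
The \emph{shape} of a $K$-tuple $\bx=(x^1,\dots,x^K)$ of vertices records the side of each $x^a$ and, for each level $r$, the partition of $[K]$ into the classes on which $x^a[r]$ is constant. The \emph{array} of two $K$-tuples $\bx,\by$ lists the symbols $T_r(x^a[r],y^b[r])$ for all $r,a,b$.

The \emph{ideal array} is generated from the two shapes alone. At each level, every pair formed by a class of $\bx$ and a class of $\by$ receives its own independent random symbol.

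\begin{lemma}\label{lem:ideal}
Let $\bx$ and $\by$ be independent random $K$-tuples in which every single vertex is uniform on $V$. Then the joint law of the two shapes and the array is within total variation distance $\gamma$ of the joint law of the two shapes and the ideal array.
\end{lemma}
\begin{proof}
We replace the tables one at a time. Let $\nu_r$ be the law in which the levels up to $r$ use the tables and the later levels are ideal. It suffices to show that $\nu_r$ and $\nu_{r-1}$ are within distance $\gamma/s$.

The \emph{type} of a tuple consists of its shape and the entries of its vertices at the levels below $r$. With $N_0=1$, there are at most $\tau=2^KK^{Ks}N_{r-1}^{2K}$ types. The types of $\bx$ and $\by$ determine the array below level $r$, and they determine the law of the ideal array above level $r$.

Fix a type for $\bx$. Let $\mu_1$ be the law of the tuple of distinct values among $x^1[r],\dots,x^K[r]$, in order of first appearance, restricted to the event that $\bx$ has this type. Its marginals are at most $1/N_r$. Define $\mu_2$ likewise for a type of $\by$. Summing the bound of Lemma~\ref{lem:table} over both types and over $\pi$, we see that the distance between $\nu_r$ and $\nu_{r-1}$ is at most
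\[
\tau^2\cdot6^{K^2}\cdot2N_r^{-1/10}\;.
\]
By~\eqref{eq:growth} and $N_1\ge2^{\gamma^{-30}}$, we have $N_{r-1}^{4K}\le N_r^{1/20}$ and $4^KK^{2Ks}6^{K^2}\le N_r^{1/40}$. So the distance is at most $2N_r^{-1/40}\le\gamma/s$.
\end{proof}

The values $\sigma_r(x^a,y^b)$ and $M(x^a,y^b)$ are functions of the array, and in the ideal model we compute them by the same formulas. Call $(x^a,y^b)$ \emph{safe at level $r$} if $\Gamma\,|\sum_{r'\ne r}\sigma_{r'}(x^a,y^b)|\le\frac18$. This property does not depend on the signs at level $r$. It ensures that the truncation in the definition of $M$ has no effect, whatever these signs are.

In the ideal model the variables $\sigma_{r'}(x^a,y^b)$ are centred and uncorrelated, and their variances add up to at most $H(p+Lp^2)\le2Hp$. If we condition on one given switch being $1$, they remain centred and uncorrelated, and the sum grows by at most $Lp\le1$. With or without this conditioning, and for any shapes, Chebyshev's inequality gives
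\begin{equation}\label{eq:safe}
\PP\big(\text{$(x^a,y^b)$ is not safe at level $r$}\big)\le64\,\Gamma^2(2Hp+1)\le0.001\;.
\end{equation}

\subsection{Main proof}\label{ssec:mainproof}
\begin{theorem}\label{thm:weighted}
Let $G$ be given by Construction~\ref{constr}. Suppose that $\cB$ refines $\cA$, that $\cB$ is $(\eta,\gamma)$-close to $\cA$, and that $\dfc(\cB)\le100\min\{\gamma,1/|\cA|\}$. Then $|\cA|\ge\wow(s)$.
\end{theorem}
\begin{proof}
Suppose that $k=|\cA|<\wow(s)$. By~\eqref{eq:growth} there is a level $\ell$ with $N_\ell\ge\gamma^{-23}k$. Take the least one, and put $j=j(\ell)$. If $\ell\ge2$, then $k>\gamma^{23}N_{\ell-1}\ge N_{\ell-1}^{1/2}$. So~\eqref{eq:depth} gives $\dfc(\cB)\le10^{-6}\cdot100^{-D_\ell}$, both for $\ell=1$ and for $\ell\ge2$. By Lemma~\ref{lem:forcing},
\begin{equation}\label{eq:fine}
\beta_0\le800\gamma\qquad\text{and}\qquad\beta_{D_\ell}\le14\cdot10^{-6}\;.
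\end{equation}
Thus the clusters of $\cB$ nearly determine the entries up to level $\ell$. The clusters of $\cA$ are far from determining level $\ell$: if $x$ is uniform in $V$ and $x'$ is uniform in $\cA(x)$, then
\begin{equation}\label{eq:coarse}
\PP(x[\ell]=x'[\ell])\le\sum_{A\in\cA}\frac{|A|}{|V|}\cdot\frac{|V|/N_\ell}{|A|}=\frac k{N_\ell}\le\gamma^{23}\;.
\end{equation}

Consider the following experiment. Choose a uniform vertex $x^0$ and let $A=\cA(x^0)$. Independently for each $i\in[P]$, let $U_i$ be the cluster of $\cB$ containing a uniform vertex of $A$. Let the \emph{sample} $\bu_i$ consist of $Q$ independent uniform vertices of $U_i$, and call the first of them its \emph{leader}. Together with $x^0$, the samples form a $K$-tuple $\bx$ of vertices, each uniform on $V$. An independent run of the experiment produces $y^0$, $A'$, $W_i$, $\bw_i$ and $\by$.

Write $g(\bu,\bw)$ and $m(\bu,\bw)$ for the averages of $G$ and of $M$ over the $Q^2$ pairs between two samples. Given the clusters, $g(\bu_i,\bw_{i'})$ has mean $d(U_i,W_{i'})$ and variance at most $1/Q$. Hence, with probability at least $1-\gamma$,
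\begin{equation}\label{eq:accurate}
|g(\bu_i,\bw_{i'})-d(U_i,W_{i'})|\le\gamma\quad\text{for $(i,i')=(2,1)$ and whenever $i=i'$.}
\end{equation}

A sample is \emph{pure} if all but at most $\Gamma Q/100$ of its vertices are on the side of its leader, and at least $0.9Q$ of its vertices agree with the leader at both levels $j$ and $\ell$. Purity is determined by the shape. By~\eqref{eq:fine} and Markov's inequality, each sample is pure with probability at least $0.999$. If $\bu$ and $\bw$ are pure and their leaders are on different sides, then
\begin{equation}\label{eq:gm}
|g(\bu,\bw)-m(\bu,\bw)|\le\Gamma/50\;.
\end{equation}

Two samples are \emph{$r$-safe} if at least $0.9Q^2$ of the pairs between them are safe at level $r$. In the ideal model this fails with probability at most $0.01$, by~\eqref{eq:safe}. We use the following property of that model.
\begin{enumerate}[label=$(\ast)$]
\item\label{flip} Let $r\in\{j,\ell\}$, and let $\bu$ and $\bw$ be pure and $r$-safe. If $r\ne j$, assume that the level-$j$ switch between their leaders is $1$. Then changing the level-$r$ sign between the leaders from $-1$ to $1$ increases $m(\bu,\bw)$ by at least $1.4\Gamma$.
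\end{enumerate}
Indeed, no value of $M$ decreases. At least $(0.81-0.1)Q^2$ pairs are safe and agree with the leaders at levels $j$ and $\ell$, and each of them gains $2\Gamma$.

We first show that the clusters of $\cA$ cannot mix cells of level $j$.

\begin{claim}\label{clm:nomix}
With probability at least $0.99$, the leaders of $\bu_1$ and $\bu_2$ are on the same side and agree at level~$j$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:nomix}]
By closeness, each of $d(U_1,W_1)$ and $d(U_2,W_1)$ is at distance at least $\gamma$ from $d(A,A')$ with probability at most $2\eta$. Together with~\eqref{eq:accurate}, this gives
\begin{equation}\label{eq:twoclusters}
\PP\big(|g(\bu_1,\bw_1)-g(\bu_2,\bw_1)|\ge4\gamma\big)\le5\eta\;.
\end{equation}
If $\bu_1$ and $\bu_2$ are pure with leaders on different sides, then this difference is at least $0.1$ by~\eqref{eq:sides}. So that event has probability at most $5\eta$.

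Let $\mathcal{E}$ be the event that $\bu_1$ and $\bu_2$ are pure, and that their leaders are on the same side but differ at level~$j$. Let $\mathcal{E}'$ be the event that $\mathcal{E}$ holds and $\bw_1$ is pure with its leader on the other side. By independence, $\PP(\mathcal{E}')\ge0.499\,\PP(\mathcal{E})$.

In the ideal model, fix shapes in $\mathcal{E}'$ and expose everything except the level-$j$ sign $\zeta$ between the leaders of $\bu_1$ and $\bw_1$. With probability at least $0.99$ these two samples are $j$-safe. Suppose that they are, and change $\zeta$ from $-1$ to $1$. By~\ref{flip}, $m(\bu_1,\bw_1)$ increases by at least $1.4\Gamma$. At most $0.1Q$ vertices of $\bu_2$ agree with the leader of $\bu_1$ at level $j$, so $m(\bu_2,\bw_1)$ increases by at most $0.2\Gamma$. Hence one of the values $\zeta=\pm1$, each of which has probability $p/2$, gives
\begin{equation}\label{eq:split}
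|m(\bu_1,\bw_1)-m(\bu_2,\bw_1)|\ge0.6\Gamma\;.
\end{equation}

By Lemma~\ref{lem:ideal}, in the graph $G$ the events $\mathcal{E}'$ and~\eqref{eq:split} occur together with probability at least $0.24\,p\,\PP(\mathcal{E})-\gamma$. By~\eqref{eq:gm} they imply the event in~\eqref{eq:twoclusters}. Therefore $\PP(\mathcal{E})\le6\eta/(0.24p)=0.0025$. The total failure probability in the claim is at most $0.002+5\eta+0.0025<0.01$.
\end{proof}

Given $A$, the vertex $x^0$ and any vertices taken from distinct samples $\bu_i$ are independent and uniform in $A$. So Claim~\ref{clm:nomix} and~\eqref{eq:coarse} show that $\ell\ne j$.

Call $i\in[P]$ \emph{aligned} if $\bu_i$ and $\bw_i$ are pure, and their leaders agree with $x^0$ and $y^0$, respectively, in the side and at level $j$. By Claim~\ref{clm:nomix}, each index is aligned with probability at least $0.978$. Let $\mathcal{N}$ be the event that
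\begin{enumerate}[label=(\roman*)]
\item $x^0$ and $y^0$ are on different sides,
\item at least $P/2$ indices are aligned, and
\item\label{distinct} vertices from distinct samples $\bu_i$ always differ at level $\ell$.
\end{enumerate}
This event is determined by the shapes. By Markov's inequality and~\eqref{eq:coarse},
\[
\PP(\mathcal{N})\ge0.5-0.044-K^2\gamma^{23}\ge0.44\;.
\]

Let $\mathcal{S}$ be the event that $\mathcal{N}$ holds and that, for every $z\in[0,1]$, at least $pP/16$ aligned indices $i$ satisfy $|m(\bu_i,\bw_i)-z|\ge0.6\Gamma$.

\begin{claim}\label{clm:spread}
We have $\PP(\mathcal{S})\ge0.4p-\gamma$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:spread}]
By Lemma~\ref{lem:ideal}, it suffices to prove the bound $0.4p$ in the ideal model. Fix shapes in $\mathcal{N}$. With probability $p$ the level-$j$ switch between $x^0$ and $y^0$ is $1$, and we condition on this. For every aligned $i$, the same switch lies between the leaders of $\bu_i$ and $\bw_i$.

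Expose everything except the signs $\zeta^{(1)},\dots,\zeta^{(P)}$, where $\zeta^{(i)}$ is the level-$\ell$ sign between the leaders of $\bu_i$ and $\bw_i$. By~\ref{distinct} these signs are independent, and $m(\bu_i,\bw_i)$ depends on none of them other than $\zeta^{(i)}$. With probability at least $0.96$, the samples $\bu_i,\bw_i$ fail to be $\ell$-safe for at most $P/4$ indices. Then~\ref{flip} applies to at least $P/4$ aligned indices.

For a fixed $z$, each of these indices satisfies $|m(\bu_i,\bw_i)-z|\ge0.7\Gamma$ with probability at least $p/2$, independently of the others. By Chernoff's bound, at least $pP/16$ of them do so, except with probability $\exp(-pP/64)\le\exp(-\gamma^{-2})$. Take a union bound over at most $1/\gamma$ values of $z$ that approximate every point of $[0,1]$ to within $0.1\Gamma$. It shows that $\mathcal{S}$ holds with conditional probability at least $0.99$. Altogether, the probability of $\mathcal{S}$ in the ideal model is at least $0.44\cdot p\cdot0.96\cdot0.99\ge0.4p$.
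\end{proof}

Suppose that $\mathcal{S}$ and~\eqref{eq:accurate} both hold, and take $z=d(A,A')$. By~\eqref{eq:gm}, at least $pP/16=625\eta P$ indices $i$ satisfy
\[
|d(U_i,W_i)-d(A,A')|\ge0.6\Gamma-\Gamma/50-\gamma\ge\gamma\;.
\]
If $(A,A')$ is good, then the indices deviate by $\gamma$ or more independently, each with probability at most $\eta$. By Chebyshev's inequality, $625\eta P$ deviations then occur with probability at most $1/(\eta P)\le\gamma$. The pair $(A,A')$ fails to be good with probability at most $\eta$, so $\PP(\mathcal{S})\le\eta+2\gamma\le3\eta$. This contradicts Claim~\ref{clm:spread}, since $0.4p=4000\eta$.
\end{proof}

It remains to remove the weights, which we do by the usual random rounding~\cite{Go}.

\begin{proof}[Theorem~\ref{thm:weighted} implies Theorem~\ref{thm:general}]
Let $G=G(2\eta,2\gamma,n')$, let $s=\Theta(\eta^{-2}\gamma^{-2})$ be its number of levels, and let $n=|V|$. We take $n'$ as large as we like. Join each two distinct vertices $x,y$ independently with probability $G(x,y)$. By Hoeffding's inequality and a union bound, some outcome $G'$ satisfies
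\[
\Big|\sum_{x\in X,\,y\in Y}\big(G(x,y)-G'(x,y)\big)\Big|\le5n^{3/2}\qquad\text{for all $X,Y\subseteq V$.}
\]

Suppose that $\cA$ and $\cB$ satisfy the hypotheses of Theorem~\ref{thm:general} in $G'$, and that $|\cB|<\wow(s)$. For each cluster $Y\in\cB$, apply the last inequality to the two sets of vertices $x$ on which $d_G(x,Y)-d_{G'}(x,Y)$ is positive and negative. Summing over $Y$ gives
\[
\EE\,\big|d_G(x,\cB(y))-d_{G'}(x,\cB(y))\big|\le\xi:=10\,\wow(s)\,n^{-1/2}\;.
\]
By Fact~\ref{fact:defect}, the defect of $\cB$ in $G$ is at most $50\min\{\gamma,1/|\cA|\}+2\xi$. For large $n$ this is at most $100\min\{2\gamma,1/|\cA|\}$.

By convexity, each of $d(\cB(x),\cB(y))$ and $d(\cA(x),\cA(y))$ also changes by at most $\xi$ in expectation when we pass from $G'$ to $G$. So the event that one of them changes by more than $\gamma/2$ has probability at most $4\xi/\gamma\le\eta^2$. The pairs of clusters of $\cA$ in which this event has conditional probability above $\eta$ have total weight at most $\eta$. Hence $\cB$ is $(2\eta,2\gamma)$-close to $\cA$ in $G$. Theorem~\ref{thm:weighted} now gives $|\cB|\ge|\cA|\ge\wow(s)$, a contradiction.
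\end{proof}

\end{document}
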